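\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}

\title{A short proof of the discrepancy bounds for\\
generalized Kakutani's sequences of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drmota and Infusino estimated the discrepancy of the partitions of $[0,1]$ obtained by successive $\rho$-refinements. We give a short elementary proof of their estimates, including the lower bounds. It needs no asymptotic formula for the number $k(n)$ of intervals. In the rational case it uses only the poles of one rational function. In the irrational case, one application of the Cauchy--Schwarz inequality replaces Mellin inversion, zerofree regions, a Tauberian argument and Baker's theorem. The conclusion is also stronger: the discrepancy is $\Oh((\log k(n))^{-1/2})$ for every $\rho$, with no Diophantine hypothesis. Afterwards we recover the asymptotics of $k(n)$ with the same tools.
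\end{abstract}

\section*{Introduction}

Kakutani \cite{Ka} showed that repeatedly cutting the longest intervals in a fixed proportion, starting from $[0,1]$, produces a uniformly distributed sequence of partitions. Adler and Flatto \cite{AF} gave an ergodic proof. Vol\v{c}i\v{c} \cite{Vol} extended it to $\rho$-refinements, where the longest intervals are replaced by copies of a finite partition $\rho$, and asked for the speed of convergence. Carbone \cite{Car} answered this for the $LS$-sequences.

General bounds were found by Drmota and Infusino \cite{DI}. They form the main result of Infusino's thesis \cite[Subsections 3.2.3 and 3.2.4]{Inf}, and they are what we reprove here. Let $p_1,\ldots,p_m$ be the lengths of the intervals of $\rho$, and let $k(n)$ be the number of intervals after $n$ steps. In the \emph{rational case}, when all ratios $\log p_i/\log p_j$ are rational, the discrepancy decays like a power of $k(n)$, with upper and lower bounds that differ by at most one logarithm. In the \emph{irrational case} they treat $m=2$ and obtain
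\begin{equation}\label{old}
\Oh\left(\left(\frac{\log\log k(n)}{\log k(n)}\right)^{\kappa}\right).
\end{equation}
Here $\kappa=1/4$ if $\log p_1/\log p_2$ is badly approximable, and $\kappa\le 1/4$ is an effectively computable positive constant if $p_1$ and $p_2$ are algebraic.

Their proof begins with an asymptotic formula for the size of Khodak's tree, which refines \cite{DRS}. In the irrational case this takes Mellin inversion, zerofree regions for $1-p_1^{-s}-p_2^{-s}$, Baker's theorem and a Tauberian lemma. In the rational case the lower bounds take a case analysis of trigonometric sums, based on Kronecker's theorem. The closest later work is by Pollicott and Sewell \cite{PS}, who allow infinite partitions. They obtain upper bounds by generating functions in the rational case, and by analytic number theory, again under a Diophantine hypothesis, in the irrational case. Related estimates for primitive substitutions rest on the Jordan form of the substitution matrix, see \cite{Ad,SS2}.

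The simplification comes from the fact that discrepancy concerns proportions. It is enough to know that the $j$-th interval of $\rho$ contains about a fraction $p_j$ of all the intervals, whatever their total number. This follows from a symmetry: the length of an interval depends on the cuts that produced it, but not on their order.

From \cite{DI,Inf} we keep the parametrization by scale, the renewal equation, the generating function, the idea of a recurrence for the discrepancy, and the test interval $[0,p_1]$. The symmetry is the one behind the use of the Hewitt--Savage law in \cite{Vol}. Our Lemma~\ref{sym} is a quantitative form of the classical proof by exchangeability of the Choquet--Deny theorem (see \cite{Mey}). We have not found this argument applied to the discrepancy, nor any earlier rate valid for all $\rho$. Better bounds in the irrational case, and the case $m>2$, are among the open problems of \cite[Chapter 4]{Inf}.

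The paper is arranged as follows. \textbf{Section 1} reduces the problem to the $m$ intervals of $\rho$. \textbf{Section 2} proves the discrepancy bounds. These two sections contain the whole proof. \textbf{Section 3} is a supplement, which reproves the asymptotic formula of \cite{DI,Inf} for Khodak's tree. \textbf{Section 4} gives two applications, and \textbf{Section 5} lists remaining questions.

\section{Preliminary topics}

\subsection{$\rho$-refinements and Khodak's algorithm}

Fix a partition $\rho$ with endpoints $0=y_0<\cdots<y_m=1$, where $m\ge2$, and put
\[
p_j=y_j-y_{j-1},\qquad a_j=\log(1/p_j),\qquad a=\max_j a_j .
\]
All implied constants may depend on $\rho$.

\begin{definition}
The $\rho$-refinement of a partition replaces each of its longest intervals by a positively homothetic copy of $\rho$. Let $\rho^n\omega$ be the result of $n$ such steps applied to $\omega=\{[0,1]\}$, and let $x_1,\ldots,x_{k(n)}$ be the right endpoints of its intervals. Its discrepancy is
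\[
D_n=\sup_{0\le y<y'\le1}\Bigg|\frac1{k(n)}\sum_{i=1}^{k(n)}\chi_{[y,y'[}(x_i)-(y'-y)\Bigg| .
\]
\end{definition}

For real $t$, start from $\omega$ and keep splitting intervals of length at least $e^{-t}$, according to $\rho$, until none is left. This is Khodak's algorithm with parameter $r=e^{-t}$. Call the resulting partition $\pi_t$. For $t<0$ it is $\omega$. The order of the splittings is irrelevant, so the longest intervals may be split first. Hence, as $t$ increases through $[0,\infty[$, the partition $\pi_t$ runs through exactly $\rho\omega,\rho^2\omega,\ldots$

Let $M(t)$ be the number of intervals of $\pi_t$, and let $u(t)=e^{-t}M(t)$. For $t\ge0$ their lengths lie between $e^{-t-a}$ and $e^{-t}$, so
\begin{equation}\label{size}
1\le u(t)\le e^a\qquad(t\ge0).
\end{equation}
In particular, $k(n)\asymp e^t$ and $\log k(n)\asymp 1+t$ when $\pi_t=\rho^n\omega$ and $t\ge0$.

For $t\ge0$, the part of $\pi_t$ in $[y_{j-1},y_j]$ is a homothetic copy of $\pi_{t-a_j}$. Therefore
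\begin{equation}\label{ren}
M(t)=\sum_{j=1}^m M(t-a_j),\qquad u(t)=\sum_{j=1}^m p_j\,u(t-a_j)\qquad(t\ge0).
\end{equation}
The number of intervals in $[y_{j-1},y_j]$ differs from its ideal value by
\begin{equation}\label{E}
E_j(t)=M(t-a_j)-p_jM(t)=p_je^t\big(u(t-a_j)-u(t)\big).
\end{equation}

\subsection{A recurrence for the discrepancy}

Let $N_t(y)$ count the right endpoints of $\pi_t$ in $[0,y]$, and put
\[
R_t(y)=N_t(y)-yM(t),\qquad \Delta(t)=\sup_{0\le y\le1}|R_t(y)|.
\]
For $t<0$ we have $\Delta(t)=1$. For $t\ge0$ and $\pi_t=\rho^n\omega$ we have
\begin{equation}\label{compare}
\max\{1,|E_1(t)|\}\le\Delta(t)\le k(n)D_n\le2\Delta(t).
\end{equation}
The first inequality holds because $R_t(1-)=-1$ and $R_t(p_1)=E_1(t)$. For the other two, one-sided limits show that counting in $[0,y[$ gives the same supremum $\Delta(t)$, and $[y,y'[$ is the difference of two such intervals.

\begin{lemma}\label{red}
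Let $\beta,\theta\in\mathbb{R}$. If $E_j(t)=\Oh((1+t)^\beta e^{\theta t})$ for $t\ge0$ and every $j$, then
\[
\Delta(t)=\Oh\Bigg(\sum_{1\le h\le t+1}h^\beta e^{\theta h}\Bigg)\qquad(t\ge0).
\]
In particular, $\Delta(t)=\Oh((1+t)^\beta e^{\theta t})$ if $\theta>0$.
\end{lemma}

\begin{proof}
Write $y=y_{j-1}+p_jy'$ with $0\le y'\le1$. For $t\ge0$, self-similarity gives $N_t(y)=\sum_{i<j}M(t-a_i)+N_{t-a_j}(y')$. Subtracting $yM(t)$, we get
\begin{equation}\label{rec}
R_t(y)=\sum_{i<j}E_i(t)+y'E_j(t)+R_{t-a_j}(y').
\end{equation}
Iterate until the parameter becomes negative. The last remainder then has modulus at most $1$. Each step lowers the parameter by at least $\min_j a_j$, so it visits each interval $[h-1,h[$ a bounded number of times, and each visit contributes $\Oh(h^\beta e^{\theta h})$.
\end{proof}

\section{Discrepancy of generalized Kakutani's sequences}

\subsection{Discrepancy bounds in the rational case}

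Suppose that $a_j=n_j\Lambda$, where $n_1,\ldots,n_m$ are positive integers with greatest common divisor $1$. Put
\[
\alpha=e^{-\Lambda},\qquad f(z)=1-z^{n_1}-\cdots-z^{n_m}.
\]
Since $p_j=\alpha^{n_j}$ and $f'(\alpha)<0$, the point $\alpha$ is a simple zero of $f$. It is the only zero with $|z|\le\alpha$. Indeed, for such a zero $1=\sum_j\Re(z^{n_j})\le\sum_j\alpha^{n_j}=1$, so $(z/\alpha)^{n_j}=1$ for all $j$, and $z=\alpha$.

As in \cite{Inf}, define $\eta>0$ and $d\ge0$ as follows: $\alpha^{1-\eta}$ is the least modulus of the other zeros of $f$, and $d+1$ is the largest multiplicity of a zero of that modulus. If there is no other zero, then all $p_j$ equal $1/m$ and $D_n=1/k(n)$. We leave this trivial case aside whenever $\eta$ and $d$ appear.

\begin{theorem}\label{rat}
In the rational case,
\[
D_n=\begin{cases}
\Oh\big((\log k(n))^{d}\,k(n)^{-\eta}\big)&\text{if }0<\eta<1,\\
\Oh\big((\log k(n))^{d+1}k(n)^{-1}\big)&\text{if }\eta=1,\\
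\Oh\big(k(n)^{-1}\big)&\text{if }\eta>1.
\end{cases}
\]
Moreover, $D_n\ge k(n)^{-1}$ for all $n$, and there is $\delta>0$ such that $D_n\ge\delta(\log k(n))^dk(n)^{-\eta}$ for infinitely many $n$.
\end{theorem}

Both directions come from the following standard fact.

\begin{lemma}\label{poles}
Let $F(z)=\sum_{h\ge0}b_hz^h$ be a rational function. Suppose that its poles nearest to $0$ have modulus $\sigma$ and that their largest order is $d+1$. Then $b_h$ is $\Oh(h^d\sigma^{-h})$ but not $o(h^d\sigma^{-h})$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Partial fractions give the upper bound. If $b_h=o(h^d\sigma^{-h})$, then for $|\zeta|=\sigma$ and $s\uparrow1$ we have $|F(s\zeta)|\le\sum_h|b_h|\sigma^hs^h=o((1-s)^{-d-1})$. So no such $\zeta$ is a pole of order $d+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
All lengths are powers of $\alpha$, so $M$ and $E_j$ are constant on each interval $[h\Lambda,(h+1)\Lambda[$. Let $G(z)=\sum_{h\ge0}M(h\Lambda)z^h$. Since $M(t)=1$ for $t<0$,
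\[
\sum_{h\ge0}M(h\Lambda-a_j)z^h=z^{n_j}G(z)+g_j(z),\qquad g_j(z)=1+z+\cdots+z^{n_j-1}.
\]
Summing over $j$ and using \eqref{ren} gives $G=g/f$, where $g=\sum_jg_j$. The polynomials $f$ and $g$ have no common zero, because $(1-z)g(z)=f(z)+m-1$. By \eqref{E},
\[
\sum_{h\ge0}E_j(h\Lambda)z^h=(z^{n_j}-\alpha^{n_j})\frac{g(z)}{f(z)}+g_j(z).
\]
The factor $z^{n_j}-\alpha^{n_j}$ cancels the pole at $\alpha$ and has no zero with $|z|>\alpha$. So the poles of this function are exactly the other zeros of $f$, with their multiplicities. By Lemma~\ref{poles}, $E_j(t)$ is $\Oh((1+t)^de^{(1-\eta)t})$ but not $o(t^de^{(1-\eta)t})$.

The lower bounds now follow from \eqref{compare} and \eqref{size}. By Lemma~\ref{red}, $\Delta(t)$ is $\Oh((1+t)^de^{(1-\eta)t})$, $\Oh((1+t)^{d+1})$ or $\Oh(1)$ according as $\eta<1$, $\eta=1$ or $\eta>1$. Dividing by $k(n)\asymp e^t$ gives the upper bounds.
\end{proof}

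\subsection{Discrepancy bounds in the irrational case}

The next theorem makes no assumption on the lengths. It contains both instances of \eqref{old}.

\begin{theorem}\label{irr}
For every partition $\rho$ with $m\ge2$ intervals,
\[
D_n=\Oh\left(\frac1{\sqrt{\log k(n)}}\right).
\]
\end{theorem}

In view of \eqref{E}, we have to show that $u$ changes little under a shift by $a_j$.

\begin{lemma}\label{sym}
For $t\ge2a$, every $j$ and every real $c$,
\[
|u(t-a_j)-u(t)|\le\sqrt{\frac{4a}{p_jt}}\;\sup_{s\ge t/2}|u(s)-c| .
\]
\end{lemma}

\begin{proof}
Let $\ell=\lfloor t/(2a)\rfloor\ge t/(4a)$. Take independent random indices $J_1,\ldots,J_\ell$ with distribution $(p_1,\ldots,p_m)$, and put
\[
U=u(t-a_{J_1}-\cdots-a_{J_\ell}),\qquad K=\#\{i:J_i=j\}.
\]
The argument of $u$ is at least $t/2$. By \eqref{ren}, averaging over any one index deletes its term from this argument. Hence $\Ex U=u(t)$, and $\Ex(U\mid J_i=j)=u(t-a_j)$ for \emph{every} $i$. Multiplying by $p_j$ and summing over $i$, we get $\Ex(UK)=\ell p_j\,u(t-a_j)$. As $\Ex K=\ell p_j$, it follows that
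\[
u(t-a_j)-u(t)=\frac{\Ex\big[(U-c)(K-\ell p_j)\big]}{\ell p_j}.
\]
The variable $K$ is binomial with variance $\ell p_j(1-p_j)$. By the Cauchy--Schwarz inequality $\Ex|K-\ell p_j|\le\sqrt{\ell p_j}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
Lemma~\ref{sym} with $c=0$, together with \eqref{size} and \eqref{E}, gives $E_j(t)=\Oh((1+t)^{-1/2}e^t)$. By Lemma~\ref{red} the same bound holds for $\Delta(t)$. Now use \eqref{compare} and divide by $k(n)\asymp e^t$.
\end{proof}

\section{Asymptotic results on Khodak's algorithm}

The discrepancy bounds are now proved. The formula for $M(t)$ from which they were originally derived \cite[Subsection 3.2.2]{Inf} is of independent interest, so we show that it follows from the same lemmas. Let $H=\sum_jp_ja_j$ be the entropy. In the irrational case, let $\gamma$ be any one of the irrational ratios $a_i/a_j$.

\begin{theorem}\label{count}
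As $t\to\infty$ the following hold.
\begin{enumerate}
\item In the rational case, with $\{\cdot\}$ denoting the fractional part,
\[
M(t)=\frac{m-1}{H}\,\frac{\Lambda e^{-\Lambda\{t/\Lambda\}}}{1-e^{-\Lambda}}\,e^t+\Oh\big(t^de^{(1-\eta)t}\big),
\]
and $\Oh$ cannot be replaced by $o$.
\item In the irrational case, $M(t)\sim(m-1)e^t/H$. If there are $c_0>0$ and $\mu\ge1$ such that
\begin{equation}\label{dio}
|\gamma-P/Q|\ge c_0\,Q^{-1-\mu}\quad\text{for all integers $P$ and $Q\ge1$},
\end{equation}
then
\[
M(t)=\frac{m-1}{H}\,e^t\Big(1+\Oh\big(t^{-1/(2\mu)}\big)\Big).
\]
\end{enumerate}
\end{theorem}

Badly approximable numbers are those satisfying \eqref{dio} with $\mu=1$. For algebraic $p,q\in\,]0,1[$, Baker's theorem \cite[Theorem 3.1]{Bak} gives an effectively computable $\mu\ge1$ such that, for all integers $P,Q$, the number $|Q\log p-P\log q|$ is either zero or at least $\max\{|P|,|Q|,2\}^{-\mu}$. This yields \eqref{dio} for an irrational $\gamma=\log p/\log q$. So both special cases of \cite{Inf} are covered, with twice the exponent and without the iterated logarithm.

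The proof of the second part is a quantitative version of the familiar passage from the Choquet--Deny theorem to the renewal theorem \cite[Chapter XI]{Fel}.

\begin{proof}
\emph{Rational case.} The principal part of $G=g/f$ at $\alpha$ is $c'/(1-z/\alpha)$, where
\[
c'=\frac{g(\alpha)}{-\alpha f'(\alpha)}=\frac{m-1}{1-\alpha}\cdot\frac{\Lambda}{H}.
\]
Subtract it from $G$, apply Lemma~\ref{poles}, and take $h=\lfloor t/\Lambda\rfloor$.

\emph{Irrational case.} Since $M$ does not depend on the order of the $p_j$, we may assume $\gamma=a_1/a_2$. Put $c=(m-1)/H$ and $\varepsilon(t)=\sup_{s\ge t}|u(s)-c|$. This function is bounded and non-increasing for $t\ge0$. Integrating \eqref{ren} over $[0,t]$ gives
\begin{equation}\label{mean}
\sum_jp_j\int_{t-a_j}^tu(s)\,ds=\sum_jp_j\int_{-a_j}^0e^{-s}\,ds=m-1 .
\end{equation}
So $c$ is a weighted average of $u$ over $[t-a,t]$, and it remains to show that $u$ is nearly constant there.

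Let $P/Q$ be a convergent of $\gamma$, so that $|\gamma-P/Q|<Q^{-2}$. Every integer $w$ can be written as $iP+lQ$ with integers $0\le i<Q$ and $l$, and then $|ia_1+la_2-wa_2/Q|<a_2/Q$. Hence every interval of length $3a/Q$ contains such a number $ia_1+la_2$. Given $t\ge12a$ and $s\in[t-a,t]$, we can therefore choose $t_-$ and $t_+$ of the form $t+ia_1+la_2$, with $0\le i<Q$, such that
\[
s-3a/Q\le t_-\le s\le t_+\le s+3a/Q .
\]
Since $|t_\pm-t|\le4a$, we have $l=\Oh(Q)$. Go from $t$ to $t_\pm$ by $i$ steps $a_1$ followed by $|l|$ steps $\pm a_2$. The path never falls below $t-4a\ge2t/3$, so Lemma~\ref{sym} gives
\[
u(t_\pm)=u(t)+\Oh\big(Q\,t^{-1/2}\varepsilon(t/3)\big).
\]
As $M$ is non-decreasing, $e^{-3a/Q}u(t_-)\le u(s)\le e^{3a/Q}u(t_+)$. By \eqref{size}, the same estimate thus holds for $u(s)$, with an additional error $\Oh(1/Q)$. Inserting it in \eqref{mean} bounds $|u(t)-c|$ by a non-increasing function of $t$, whence
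\begin{equation}\label{boot}
\varepsilon(t)\le C\left(\frac{Q}{\sqrt t}\,\varepsilon(t/3)+\frac1Q\right)\qquad(t\ge12a),
\end{equation}
with $C$ independent of $t$ and $Q$. Letting $t\to\infty$ and then $Q\to\infty$ shows that $\varepsilon(t)\to0$.

Now assume \eqref{dio}. For large $t$, take the last convergent with $Q\le\sqrt t/(2C)$, and let $Q'>\sqrt t/(2C)$ be the next denominator. From $|\gamma-P/Q|<1/(QQ')$ we get $Q^\mu>c_0Q'$, so $1/Q=\Oh(t^{-1/(2\mu)})$. By \eqref{boot}, the function $\varphi(t)=t^{1/(2\mu)}\varepsilon(t)$ satisfies
\[
\varphi(t)\le\tfrac{\sqrt3}{2}\,\varphi(t/3)+\Oh(1)
\]
for large $t$. Since $\sqrt3/2<1$ and $\varphi$ is bounded on bounded subsets of $[0,\infty[$, it is bounded.
\end{proof}

\section{Applications}

\subsection{Kakutani's sequences}

Inserting Theorem~\ref{count} back into Lemma~\ref{sym} improves the rate further. For Kakutani's original sequences with badly approximable $\gamma$, the resulting bound $\Oh(1/\log k(n))$ is optimal. The lower bound uses the abundance of intervals of equal length, an idea applied to tile counts in \cite{SS1}.

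\begin{corollary}\label{sharp}
If \eqref{dio} holds, then $D_n=\Oh\big((\log k(n))^{-1/2-1/(2\mu)}\big)$. If $m=2$ and $\gamma$ is irrational, there is $\delta>0$ such that $D_n\ge\delta/\log k(n)$ for infinitely many $n$.
\end{corollary}

\begin{proof}
For the upper bound, repeat the proof of Theorem~\ref{irr} with $c=(m-1)/H$. The supremum in Lemma~\ref{sym} is now $\Oh(t^{-1/(2\mu)})$.

For the lower bound, take a large integer $\ell$, and put $i=\lfloor p_1\ell+\sqrt\ell\rfloor$ and $t=ia_1+(\ell-i)a_2$. Since $\gamma$ is irrational, exactly $\binom{\ell}{i}$ intervals of the construction have length $e^{-t}$, and a fraction $i/\ell$ of them lie in $[0,p_1]$. They are all split when the parameter reaches $t$. So $E_1$ jumps at $t$ by
\[
\Big(\frac i\ell-p_1\Big)\binom{\ell}{i}
=e^t\Big(\frac i\ell-p_1\Big)\binom{\ell}{i}p_1^ip_2^{\ell-i}\asymp\frac{e^t}{\ell}\asymp\frac{e^t}{t},
\]
because the binomial probability has order $\ell^{-1/2}$ by Stirling's formula. One of $|E_1(t-)|$ and $|E_1(t)|$ is at least half of this jump, and \eqref{compare} concludes the proof.
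\end{proof}

\subsection{$LS$-sequences}

The logarithmic gap in Theorem~\ref{rat} for $\eta=1$ cannot be closed in terms of the lengths alone. This phenomenon is known for substitutions \cite{Ad}, and \eqref{rec} makes it easy to see. Take one interval of length $1/2$ and two of length $1/4$. Then $\Lambda=\log2$ and $f(z)=(1-2z)(1+z)$, so $\eta=1$ and $d=0$.

For the order $(1/4,1/2,1/4)$, long and short intervals alternate at every step, by induction. Hence $\Delta(t)$ is bounded and $D_n\asymp1/k(n)$.

For the order $(1/4,1/4,1/2)$, we get $M(h\Lambda)=(2^{h+3}+(-1)^h)/3$ for $h\ge-2$ from \eqref{ren}. Thus $E_1(h\Lambda)=E_2(h\Lambda)=(-1)^h/4$ for $h\ge0$. Taking $j=2$ and $y=y'=1/3$ in \eqref{rec} gives
\[
R_{h\Lambda}(1/3)=(-1)^h/3+R_{(h-2)\Lambda}(1/3).
\]
So $|R_{h\Lambda}(1/3)|\sim h/6$ and $D_n\asymp(\log k(n))/k(n)$.

\section{Conclusions and open problems}

The discrepancy of $\rho^n\omega$ is governed by the $m$ differences $E_j$, and these can be estimated without knowing the limit behaviour of $e^{-t}M(t)$. Diophantine approximation is needed only to improve on the rate $(\log k(n))^{-1/2}$. We have not shown that $1/2$ is the best exponent valid for all $\rho$. Nor have we determined the true order in the irrational case when $m\ge3$, since the lower bound of Corollary~\ref{sharp} concerns two intervals only.

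\end{document}
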